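\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of a bound toward Vu's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vu conjectured that $(\zeta+o(1))\Delta$ colors suffice to list color any graph whose degrees are at most $\Delta$ and whose codegrees are at most $\zeta\Delta$. For small $\zeta$, Bradshaw, Dhawan, Methuku, and Wigal bounded the chromatic number of such a graph by $(1+\eps)\zeta^{1/32}\Delta$. They deduced this from a list coloring theorem that restricts only the common neighborhoods of $s$ vertices.

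We give a short proof of both results, for every $s\ge 2$ and in the color-degree setting. The only result used without proof is the Lov\'asz Local Lemma. We run a nibble in which different colors act independently, so that all the concentration we need follows from one elementary inequality about unions of independent random sets. The argument also improves the exponent $1/32$ to $1/3$, and it gives this bound for the list chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on coloring sparse graphs}

Local sparsity often saves a logarithmic factor over the greedy bounds for independent sets and colorings. For independent sets in triangle-free graphs, this was discovered by Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80} and sharpened by Shearer~\cite{Shearer}. Kim~\cite{Kim} showed that graphs of girth at least five and maximum degree $\Delta$ have list chromatic number $\chi_\ell(G)\le(1+o(1))\Delta/\log\Delta$. Johansson~\cite{Johansson} obtained the same order of magnitude for all triangle-free graphs, and Molloy~\cite{Molloy} obtained the same constant. A recent preprint~\cite{OpenAI} gives the bound $O(\Delta/\log\Delta)$ when any fixed clique is forbidden.

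Alon, Krivelevich, and Sudakov~\cite{AKS99} proved that $\chi(G)=O(\Delta/\log f)$ if no neighborhood contains more than $\Delta^2/f$ edges, where $2\le f\le\Delta^2$, and Vu~\cite{Vu} extended this to list coloring. If any two vertices have at most $\zeta\Delta$ common neighbors, these theorems save a factor of order $\log(1/\zeta)$ over the greedy bound.

\subsection{Vu's conjecture}

Vu predicted that the true saving is a factor of $1/\zeta$. Write $\Delta_s(G)$ for the \emph{maximum $s$-codegree} of $G$, which is the largest number of common neighbors of $s$ distinct vertices.

\begin{conjecture}[Vu~\cite{Vu}]
Fix $\zeta,\eps>0$. If $d$ is large enough, then $\chi_\ell(G)\le(\zeta+\eps)d$ whenever $\Delta(G)\le d$ and $\Delta_2(G)\le\zeta d$.
\end{conjecture}

The conjecture would generalize Kahn's theorem~\cite{Kahn} on list edge-colorings of linear hypergraphs. Hurley, de Joannis de Verclos, and Kang~\cite{HVK} made progress for $\zeta$ near $1$, and Kelly, K\"uhn, and Osthus~\cite{KKO} settled a special case. In their work on sphere packing, Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} found independent sets of density $(1-o(1))\log d/d$ when $\zeta=(2\log d)^{-7}$. Bradshaw, Dhawan, Methuku, and Wigal~\cite{BDMW} then proved a coloring bound that is polynomial in $\zeta$.

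We need some notation to state their results. Graphs are finite and logarithms are natural. Given a list assignment $L$ for $G$ and a color $c$, let $G_c$ be the subgraph of $G$ induced by $\{v: c\in L(v)\}$. For a fixed integer $s\ge2$ and real numbers $d,\ell,\zeta$, we call $(G,L)$ a \emph{$(d,\ell,\zeta)$-pair} if
\[
|L(v)|\ge\ell,\qquad \Delta(G_c)\le d,\qquad \Delta_s(G_c)\le\zeta d
\]
for all vertices $v$ and colors $c$. In the language of~\cite{BDMW}, the last two conditions bound the \emph{color-degrees} and the \emph{$s$-color-codegrees}. The pair is \emph{colorable} if $G$ has a proper $L$-coloring.

\begin{theorem}[Bradshaw, Dhawan, Methuku, and Wigal~\cite{BDMW}]\label{thm:BDMW}
Let $s\ge2$ and $\eps>0$. There is $\zeta_0>0$ such that all sufficiently large $d$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\log^{-16s}d\le\zeta\le\zeta_0$, $\Delta(G)\le d$, and $\Delta_s(G)\le\zeta d$, then $\chi(G)\le(1+\eps)\zeta^{1/(16s)}d$.
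\item If $\Delta(G)\le d$ and $\Delta_s(G)\le d/\log^{16s}d$, then $\chi_\ell(G)\le(1+\eps)d/\log d$.
\item Every $\bigl(d,\,(1+\eps)d/\log d,\,\log^{-16s}d\bigr)$-pair is colorable.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:BDMW}. The proof yields the following stronger statement, which contains all three parts.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $\eps>0$. There are $C$ and $d_0$ such that for $d\ge d_0$ and $\zeta>0$, every $(d,\ell,\zeta)$-pair with
\[
\ell\ge\max\left\{(1+\eps)\frac{d}{\log d},\ C\zeta^{1/(3s-3)}d\right\}
\]
is colorable.
\end{theorem}

In the setting of Vu's conjecture this gives $\chi_\ell(G)=O(\zeta^{1/3}d)$. We have not found this exponent, or the list version of Theorem~\ref{thm:BDMW}(a), in the literature.

\subsection{Proof overview}

The main case of Theorem~\ref{thm:main} is the one in which the two terms of the maximum are comparable.

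\begin{theorem}\label{thm:core}
Let $s\ge2$ and $0<\eps\le1$. There is $\gamma>0$ such that for all sufficiently large $d$, every
$\bigl(d,\,(1+\eps)d/\log d,\,(\gamma/\log^3d)^{s-1}\bigr)$-pair is colorable.
\end{theorem}

We keep the general plan of~\cite{BDMW}. It is a nibble with wasteful deletions and equalizing coin flips (see~\cite{Kim,MR}) in which, as in~\cite{CJMS}, the codegrees are shown to shrink along with the degrees. The main task is to bound from above, with high probability, the number of vertices of a given set $S\subseteq V(G_c)$ that both keep the color $c$ and stay uncolored during a round. In~\cite{BDMW} this number is bounded by a difference of two auxiliary variables, each of which is handled by a version of Talagrand's inequality with exceptional outcomes. The vertices with many neighbors in $S$ are treated separately, and the expectation requires a correlation estimate. Our proof differs in three ways.

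\subsubsection*{One inequality for unions}
We activate each vertex independently for each color in its list, a device that goes back to Johansson~\cite{Johansson} (see also~\cite{FM,PS}). The set $I_b$ of vertices that win a color $b$ then depends only on the random choices made for $b$. Our main observation is that, for $b\ne c$, one can treat $I_b\cap S$ as a \emph{single} random set and ignore how it was generated. The vertices to be counted then avoid a union of independent random subsets of $S$: the sets $I_b\cap S$, the neighborhoods of the vertices activated for $c$, and the singletons removed by coin flips. For any such union, the upper tail of the number of uncovered points is controlled by the second moments of the sizes of the sets (Lemma~\ref{lem:union}). The probability that a point is uncovered is just a product.

Lemma~\ref{lem:union} extends~\cite[Lemma~3.4]{CJMS}, which treats the neighborhood of a binomial random set, and it uses the same martingale. Two obstacles to applying that lemma are pointed out in~\cite{BDMW}: the requirement that vertices stay uncolored, and the case $s\ge3$. The observation above removes the first, and a short moment estimate (Lemma~\ref{lem:squares}) removes the second.

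\subsubsection*{An explicit iteration}
Let $D$ be the current bound on the color-degrees, let $\ell$ be the current list size, and let $r=D/\ell$. As in~\cite{PS}, we take the activation probability to be of order $1/D$, say $\eta/D$ for a small constant $\eta$. A round multiplies $\ell$ by about $1-\eta$ and $D$ by about $(1-\eta)(1-\eta/r)$, so it subtracts about $\eta$ from $r$. We can therefore let the list sizes form a geometric progression and the ratios an arithmetic progression, and no error terms have to be carried from round to round.

\subsubsection*{Sparsification in one step}
To treat larger $\zeta$, the authors of~\cite{BDMW} repeatedly halve the vertex set, following~\cite{AKS99}. We instead sample from the lists, as in palette sparsification~\cite{AA}, and apply the Local Lemma once. This loses a constant factor, which the better exponent absorbs.

\subsection{Structure of the paper}

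Section~\ref{sec:prelim} contains the Local Lemma and the two inequalities just mentioned. Section~\ref{sec:reduction} reduces Theorems~\ref{thm:BDMW} and~\ref{thm:main} to Theorem~\ref{thm:core}. One round of the nibble is described in Section~\ref{sec:procedure} and analyzed in Section~\ref{sec:nibble}, and Section~\ref{sec:iteration} carries out the iteration.

\section{Preliminaries}\label{sec:prelim}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}[Local Lemma]\label{lem:LLL}
Consider a finite family of independent trials and finitely many bad events, each of which is determined by a specified nonempty set of at most $k$ trials. Suppose that for every trial, the probabilities of the bad events that use it sum to at most $1/(4k)$. Then with positive probability no bad event occurs.
\end{lemma}

This is the general Local Lemma~\cite[Lemma~5.1.1]{AS} with weights $x_B=2\Pr(B)$. Indeed, the weights of the events sharing a trial with $B$ sum to at most $1/2$, so the product of $1-x_{B'}$ over these events is at least $1/2$. A first consequence is the result that will finish our coloring.

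\begin{proposition}[Reed~\cite{Reed}]\label{prop:finish}
Every $(d,\ell,\zeta)$-pair with $\ell\ge8d>0$ is colorable.
\end{proposition}

\begin{proof}
Trim the lists to size $n=\lceil\ell\rceil$, and let each vertex choose a color from its list independently and uniformly. For each color $c$ and each edge of $G_c$, the bad event is that both ends choose $c$. Each vertex is used by at most $nd$ bad events, each of probability $n^{-2}$. As $d/n\le1/8$, Lemma~\ref{lem:LLL} applies with $k=2$.
\end{proof}

The next lemma is our only concentration inequality. Its proof combines the exposure martingale of~\cite[Lemma~3.4]{CJMS} with the standard estimate for the lower tail of a nonnegative random variable (see, e.g., Maurer~\cite{Maurer}).

\begin{lemma}\label{lem:union}
Let $R_1,\dots,R_N$ be independent random subsets of a finite set $S$, and let $Z=|S\setminus\bigcup_iR_i|$. If $\sigma,t>0$ and $\sum_i\E|R_i|^2\le\sigma^2$, then
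\[
\Pr(Z\ge\E Z+t)\le\exp\left(-\frac{t^2}{2\sigma^2}\right).
\]
\end{lemma}

\begin{proof}
Let $Z_i=\E[Z\mid R_1,\dots,R_i]$ and $\lambda=t/\sigma^2$. Fix $i$ and condition on $R_1,\dots,R_{i-1}$. Give $u\in S$ the weight $w(u)=0$ if it lies in one of these sets, and $w(u)=\prod_{j>i}\Pr(u\notin R_j)$ otherwise. Then $Z_i=\sum_{u\in S}w(u)-Y$, where $Y=\sum_{u\in R_i}w(u)$. Hence $Z_i-Z_{i-1}=\E Y-Y$, and $0\le Y\le|R_i|$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, under this conditioning we have
\[
\E e^{\lambda(Z_i-Z_{i-1})}\le e^{\lambda\E Y}\left(1-\lambda\E Y+\frac{\lambda^2}{2}\E Y^2\right)\le\exp\left(\frac{\lambda^2}{2}\E|R_i|^2\right).
\]
Applying this for $i=N,\dots,1$ in turn gives $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2\sigma^2/2}$. The lemma follows from Markov's inequality.
\end{proof}

The codegree condition enters the nibble only through the following bound. It rests on the double counting of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}, whose theorem plays the corresponding role in~\cite{BDMW}.

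\begin{lemma}\label{lem:squares}
Let $\theta>0$, and let $H$ be a graph with $\Delta(H)\le D$ and $\Delta_s(H)\le\theta^{s-1}D$. If $S\subseteq V(H)$, $|S|\le m$, and $\theta^{s-1}m\ge s^2$, then
\[
\sum_{x\in V(H)}|N_H(x)\cap S|^2\le3\theta Dm^2.
\]
\end{lemma}

\begin{proof}
Let $y_x=|N_H(x)\cap S|/m$, so that $\sum_xy_x\le D$. The quantity $m^s\sum_xy_x^s$ counts the ways to choose a tuple in $S^s$ and a common neighbor of its entries. At most $s^2m^{s-1}$ tuples have a repeated entry, so
\[
\sum_xy_x^s\le\theta^{s-1}D+s^2D/m\le2\theta^{s-1}D.
\]
Every $y\ge0$ satisfies $y^2\le\theta y+\theta^{2-s}y^s$: use the first term if $y\le\theta$ and the second otherwise. Summing over $x$ gives $\sum_xy_x^2\le3\theta D$.
\end{proof}

\section{Proof of Theorems~\ref{thm:BDMW} and~\ref{thm:main}}\label{sec:reduction}

In this section we assume Theorem~\ref{thm:core}. We first show that the color-degree can be lowered without changing $\zeta$, at the cost of a constant factor in $\ell/d$. As in frugal coloring~\cite{HMR}, we use one bad event for each forbidden subgraph.

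\begin{lemma}\label{lem:sparsify}
Let $D$ be sufficiently large in terms of $s$, let $d\ge D$, and let $D^{-1/2}\le\zeta\le1$. Every $(d,\ell,\zeta)$-pair $(G,L)$ with $\ell>0$ has sublists $L'(v)\subseteq L(v)$ for which $(G,L')$ is a $\bigl(D,\frac{\ell D}{5d}-1,\zeta\bigr)$-pair.
\end{lemma}

\begin{proof}
Let $h=\lceil4d/D\rceil\le5d/D$. After trimming, we may split each list into $\lfloor\ell/h\rfloor$ blocks of $h$ colors. Form $L'$ by choosing one color from each block, independently and uniformly. The new lists have the required size.

Let $(j,\xi)$ be either $(1,1)$ or $(s,\zeta)$, so that any $j$ vertices of $G_c$ have at most $\xi d$ common neighbors in $G_c$. Put $t=\lceil\xi D\rceil\ge\sqrt D$. For each color $c$ and each copy of $K_{j,t}$ in $G_c$, the bad event is that all vertices of the copy choose $c$. It has probability $h^{-j-t}$ and uses $j+t\le s+D+1$ trials. If no bad event of either kind occurs, then $(G,L')$ is as required.

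A vertex $v$ lies in at most $2d^j(\xi d)^{t-1}/(t-1)!$ copies of $K_{j,t}$ in $G_c$. Indeed, once we decide which part contains $v$, there are at most $d^j$ ways to extend $v$ to a star consisting of the part of size $j$ and one vertex of the other part. The remaining $t-1$ vertices are common neighbors of the part of size $j$. A block has $h$ colors, so the bad events of this kind that use a given block have total probability at most
\[
2\left(\frac dh\right)^j\frac{(\xi d/h)^{t-1}}{(t-1)!}
\le2\left(\frac D4\right)^j\frac{(t/4)^{t-1}}{(t-1)!}
\le2D^s\left(\frac e4\right)^{\sqrt D},
\]
where we used $t^{t-1}/(t-1)!=t^t/t!\le e^t$. For large $D$ this is less than $1/(8(s+D+1))$, so Lemma~\ref{lem:LLL} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Take $\gamma$ from Theorem~\ref{thm:core}. Choose $d_0\ge e^2$ so that every $x\ge d_0$ is large enough for Theorem~\ref{thm:core} and Lemma~\ref{lem:sparsify} and satisfies $x^{-1/2}\le(\gamma/\log^3x)^{s-1}\le1$. Let $C=8\gamma^{-1/3}\log d_0$.

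Given a pair as in the theorem, define $D>1$ by $\zeta=(\gamma/\log^3D)^{s-1}$. Then
\[
\ell\ge C\zeta^{1/(3s-3)}d=\frac{8d\log d_0}{\log D}.
\]
If $D\le d_0$, then $\ell\ge8d$ and Proposition~\ref{prop:finish} applies. If $D\ge d$, then $\zeta\le(\gamma/\log^3d)^{s-1}$ and Theorem~\ref{thm:core} applies. Otherwise, Lemma~\ref{lem:sparsify} gives sublists forming a $(D,\ell',\zeta)$-pair with
\[
\ell'\ge\frac{16D}{5\log D}-1\ge\frac{2D}{\log D},
\]
and Theorem~\ref{thm:core} applies with $D$ in place of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BDMW}]
Apply Theorem~\ref{thm:main} with $\eps/2$, and choose $\zeta_0$ so that $C\zeta^{1/(3s-3)}\le\zeta^{1/(16s)}$ for $0<\zeta\le\zeta_0$. Let $d$ be large and $\log^{-16s}d\le\zeta\le\zeta_0$. Then $\zeta^{1/(16s)}\ge1/\log d$, so every $\bigl(d,(1+\eps/2)\zeta^{1/(16s)}d,\zeta\bigr)$-pair is colorable. Each $G_c$ is a subgraph of $G$, so $\Delta(G)\le d$ and $\Delta_s(G)\le\zeta d$ imply
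\[
\chi(G)\le\chi_\ell(G)\le\bigl\lceil(1+\eps/2)\zeta^{1/(16s)}d\bigr\rceil\le(1+\eps)\zeta^{1/(16s)}d.
\]
This proves (a). Taking $\zeta=\log^{-16s}d$ in the last two statements proves (b) and (c).
\end{proof}

\section{The Coloring Procedure}\label{sec:procedure}

It remains to prove Theorem~\ref{thm:core}. Fix $s\ge2$ and $0<\eps\le1$. Choose a constant $0<\eta\le1/16$ so small that
\begin{equation}\label{eq:eta}
(1-\eta-\eta^2)^{1/\beta}\ge e^{-1-\eps/2},\qquad\text{where }\beta\coloneqq\eta(1-9\eta).
\end{equation}
This is possible because the left side tends to $e^{-1}$ as $\eta\to0$. Let $d$ be sufficiently large in terms of $s$, $\eps$, and $\eta$, and set
\[
\gamma\coloneqq\frac{\eta^4}{2(s+6)},\qquad
\theta\coloneqq\frac{\gamma}{\log^3d},\qquad
\zeta\coloneqq\theta^{s-1},\qquad
\delta\coloneqq\frac{\eta^2}{\log d},\qquad
q\coloneqq1-\eta-\delta.
\]
These parameters are the same in every round. The number $\delta$ is the relative deviation that we allow, and $\gamma$ is chosen so that
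\begin{equation}\label{eq:tail}
\exp\left(-\frac{\delta^2}{2\theta}\right)=d^{-s-6}.
\end{equation}
One round multiplies the list size by $q$ and subtracts $\beta$ from the ratio of color-degree to list size.

\begin{lemma}\label{lem:nibble}
Let $1/8\le r\le\log d$ and $d^{\eps/5}\le\ell\le d/r$. If every $\bigl((r-\beta)q\ell,\,q\ell,\,\zeta\bigr)$-pair is colorable, then so is every $(r\ell,\ell,\zeta)$-pair.
\end{lemma}

Let $r$ and $\ell$ be as in the lemma, and let $(G,L)$ be an $(r\ell,\ell,\zeta)$-pair. Put $D=r\ell\le d$ and $p=\eta/D$, and trim every list to size $n=\lceil\ell\rceil$. We write $N_c(v)$ for the neighborhood of $v$ in $G_c$.

\medskip
\noindent\textbf{Coloring Procedure.} Perform Steps 1--3 independently for each color $c$, and then perform Step 4.
\begin{enumerate}[label=\arabic*.,itemsep=2pt]
\item \textbf{Activate.} Put each vertex of $G_c$ into a set $A_c$ independently with probability $p$.
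\item \textbf{Equalize.} Independently of all other choices, put each vertex $v$ of $G_c$ into a set $B_c$ with probability $1-(1-\eta)(1-p)^{-|N_c(v)|}$.
\item \textbf{Keep.} Let $K_c$ be the set of vertices of $G_c$ that are not in $B_c$ and have no neighbor in $A_c$. Let $I_c=A_c\cap K_c$.
\item \textbf{Color.} Give each vertex $v\in\bigcup_cI_c$ any color $c$ with $v\in I_c$. Let $G'$ be the graph induced by the uncolored vertices, and let $L'(v)=\{c:v\in K_c\}$ for every $v\in V(G)$.
\end{enumerate}
\medskip

Step 2 is well defined because $(1-p)^{|N_c(v)|}\ge1-pD=1-\eta$. The event $v\in K_c$ is independent of the event $v\in A_c$, so for $c\in L(v)$ we have
\begin{equation}\label{eq:marginals}
\Pr(v\in K_c)=1-\eta\qquad\text{and}\qquad\Pr(v\in I_c)=(1-\eta)p.
\end{equation}
If $v$ receives the color $c$, then $v\in A_c$, so no neighbor of $v$ lies in $K_c$. Thus no neighbor of $v$ receives $c$ or has $c$ in its new list. Consequently, if $(G',L')$ is colorable, then so is $(G,L)$.

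\section{Proof of Lemma~\ref{lem:nibble}}\label{sec:nibble}

We keep the notation of Section~\ref{sec:procedure}. Both $\ell$ and $D$ are at least $d^{\eps/5}/8$, while $1/\theta$ and $1/\zeta$ are polylogarithmic in $d$. As $d$ is large, we have
\begin{equation}\label{eq:large}
\zeta\le\theta\le\eta,\qquad\theta\ell\ge1,\qquad\zeta^2D\ge s^2.
\end{equation}
We begin with the list sizes.

\begin{lemma}\label{lem:lists}
Every vertex $v$ satisfies $\Pr(|L'(v)|<q\ell)\le d^{-s-6}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:union} to the $n$ independent subsets $\{c\}\cap L'(v)$ of $L(v)$, with $\sigma^2=n$ and $t=\delta n$. Here $Z=n-|L'(v)|$, and $\E Z=\eta n$ by~\eqref{eq:marginals}. Hence $\Pr(|L'(v)|\le qn)\le\exp(-\delta^2n/2)$. Since $n\ge\ell\ge1/\theta$, the claim follows from~\eqref{eq:tail}.
\end{proof}

The next lemma handles degrees and codegrees together. Let $\rho=q(1-\beta/r)$, and let $G'_c$ be the graph induced by the uncolored vertices in $K_c$.

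\begin{lemma}\label{lem:sets}
Let $c$ be a color, let $\zeta D\le m\le D$, and let $S\subseteq V(G_c)$ have size at most $m$. Then
\[
\Pr\bigl(|S\cap V(G'_c)|>\rho m\bigr)\le d^{-s-6}.
\]
\end{lemma}

\begin{proof}
Consider the following random subsets of $S$:
\begin{enumerate}[label=(\roman*)]
\item for each $x\in V(G_c)$, the set that equals $N_c(x)\cap S$ if $x\in A_c$ and is empty otherwise;
\item for each $u\in S$, the set $\{u\}\cap B_c$;
\item for each color $b\ne c$, the set $I_b\cap S$.
\end{enumerate}
They depend on disjoint collections of random choices, so they are independent. A vertex of $S$ lies in none of them exactly when it belongs to $K_c$ and to no $I_b$ with $b\ne c$. The number $Z$ of such vertices is therefore at least $|S\cap V(G'_c)|$.

We first bound $\E Z$. Let $y=p\ell=\eta/r$, so that $y\le8\eta$ and $\eta y\ge\delta$. By~\eqref{eq:large} we have $n-1\ge(1-\eta)\ell$, and hence
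\[
\bigl(1-(1-\eta)p\bigr)^{n-1}\le e^{-(1-2\eta)y}\le1-(1-2\eta)y+\frac{y^2}{2}\le1-(1-6\eta)y=1-\frac\beta r-3\eta y.
\]
By~\eqref{eq:marginals} and the independence of the colors, it follows that
\[
\frac{\E Z}{m}\le(1-\eta)\bigl(1-(1-\eta)p\bigr)^{n-1}\le(1-\eta)\left(1-\frac\beta r\right)-2\delta\le\rho-\delta.
\]

We next bound the sum of the second moments of the sizes of our sets. By~\eqref{eq:large}, we have $\theta m\ge\zeta m\ge s^2\ge4$. Thus Lemma~\ref{lem:squares}, applied to $G_c$, shows that the sets in (i) contribute at most $3p\theta Dm^2=3\eta\theta m^2$. The sets in (ii) contribute at most $m$. For (iii), note that $|I_b\cap S|\le|A_b\cap S|$, and that the latter is a binomial variable with mean $\mu_b\le pm\le1$. Its second moment is at most $\mu_b+\mu_b^2\le2\mu_b$, and
\[
\sum_b\mu_b=pn|S|\le2ym\le16\eta m\le m.
\]
The total is therefore at most $3\eta\theta m^2+3m\le\theta m^2$.

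Lemma~\ref{lem:union}, with $\sigma^2=\theta m^2$ and $t=\delta m$, now gives $\Pr(Z\ge\rho m)\le\exp(-\delta^2/(2\theta))=d^{-s-6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
For $T\subseteq V(G_c)$, let $N_c(T)=\bigcap_{v\in T}N_c(v)$. We define the following bad events, where $T$ ranges over subsets of $V(G_c)$ with $N_c(T)\ne\emptyset$:
\begin{itemize}
\item $|L'(v)|<q\ell$, for a vertex $v$;
\item $|N_c(T)\cap V(G'_c)|>\rho D$, for a color $c$ and a set $T$ of size $1$;
\item $|N_c(T)\cap V(G'_c)|>\rho\zeta D$, for a color $c$ and a set $T$ of size $s$.
\end{itemize}
Each has probability at most $d^{-s-6}$, by Lemma~\ref{lem:lists} and by Lemma~\ref{lem:sets} with $m=D$ or $m=\zeta D$. If none occurs, then $(G',L')$ is a $(\rho D,q\ell,\zeta)$-pair. Since $\rho D=(r-\beta)q\ell$, this pair is colorable by hypothesis, and then so is $(G,L)$.

It remains to check the condition of Lemma~\ref{lem:LLL}. For $b\in L(x)$, let the trial $(x,b)$ record whether $x\in A_b$ and whether $x\in B_b$. The list $L'(u)$, and whether $u$ is colored, are determined by the trials in
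\[
\Gamma(u)=\bigl\{(x,b):b\in L(u),\ x\in N_b(u)\cup\{u\}\bigr\}.
\]
A bad event uses the trials in $\Gamma(v)$ or in $\bigcup_{u\in N_c(T)}\Gamma(u)$. Since $D\le d$ and $n\le8d+1$, it uses at most $k=O(d^3)$ trials. Conversely, a trial belongs to $\Gamma(u)$ for at most $d+1$ vertices $u$. Each $u$ belongs to $N_c(T)$ for at most $n(d+d^s)$ of the pairs $(c,T)$ above, because this requires $c\in L(u)$ and $T\subseteq N_c(u)$. Thus a trial is used by $O(d^{s+2})$ bad events. Their total probability is $O(d^{-4})$, which is less than $1/(4k)$ for large $d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:iteration}

With the parameters of Section~\ref{sec:procedure}, define
\[
r_0=\frac{\log d}{1+\eps},\qquad\ell_0=\frac d{r_0},\qquad r_i=r_0-i\beta,\qquad\ell_i=q^i\ell_0.
\]
We must show that every $(r_0\ell_0,\ell_0,\zeta)$-pair is colorable.

Let $i^\star$ be the least index with $r_{i^\star}\le1/8$. Since $\beta<1/8$, we have $r_{i^\star}>0$, and so every $(r_{i^\star}\ell_{i^\star},\ell_{i^\star},\zeta)$-pair is colorable by Proposition~\ref{prop:finish}. Now let $0\le i<i^\star$. Then $1/8<r_i\le\log d$ and $\ell_i\le\ell_0\le d/r_i$. Moreover, $i\le r_0/\beta$ and $q\ge1-\eta-\eta^2$, so~\eqref{eq:eta} gives
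\[
\ell_i\ge\ell_0\,q^{r_0/\beta}\ge\ell_0\,e^{-(1+\eps/2)r_0}=\frac{d^{\eps/(2+2\eps)}}{r_0}\ge d^{\eps/5}.
\]
Hence Lemma~\ref{lem:nibble} applies with $r=r_i$ and $\ell=\ell_i$. It shows that if every $(r_{i+1}\ell_{i+1},\ell_{i+1},\zeta)$-pair is colorable, then so is every $(r_i\ell_i,\ell_i,\zeta)$-pair. Downward induction from $i^\star$ to $0$ completes the proof. \qed

\end{document}
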